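\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\vd}{\mathrm d}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\bf\Large The HSI inequality on Riemannian manifolds\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

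\begin{document}
\maketitle

\begin{abstract}\noindent
Let $\mu=\e^{-V}\mathrm{vol}$ be a probability measure on a complete Riemannian manifold. Cheng, Thalmaier and Wang bounded the relative entropy with respect to $\mu$ in terms of the Stein discrepancy and the Fisher information. Their proof rests on Hessian estimates for the diffusion semigroup, obtained from second order stochastic derivative formulas. We derive these estimates from one scalar subsolution of the heat equation. This gives a short proof of their HSI inequality without stochastic analysis, with the same or smaller constants and under a weaker curvature hypothesis.
\end{abstract}

\section{Introduction}

For the standard Gaussian measure $\gamma$ on $\R^n$, the log-Sobolev inequality of Gross \cite{Gross} reads $H(\nu\,|\,\gamma)\le\frac12I(\nu\,|\,\gamma)$. Ledoux, Nourdin and Peccati \cite{LNP} sharpened it to the HSI inequality
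\[
H(\nu\,|\,\gamma)\le\frac12S^2(\nu\,|\,\gamma)\log\Big(1+\frac{I(\nu\,|\,\gamma)}{S^2(\nu\,|\,\gamma)}\Big).
\]
The three quantities make sense on any complete connected $n$-dimensional Riemannian manifold $M$ carrying a probability measure $\mu=\e^{-V}\mathrm{vol}$. For a probability measure $\nu=h\mu$ they are
\begin{enumerate}[1.]
\item the relative entropy $H=H(\nu\,|\,\mu)=\int h\log h\,\vd\mu$;
\item the Fisher information $I=I(\nu\,|\,\mu)=I_\mu(h)=\int|\nabla h|^2/h\,\vd\mu$;
\item the Stein discrepancy $S=S(\nu\,|\,\mu)=\inf_\tau\big(\int|\tau-\id|_\HS^2\,\vd\nu\big)^{1/2}$. Here $\inf\emptyset=\infty$, and $\tau$ runs over the Stein kernels of $\nu$, that is, the locally $\nu$-integrable $2$-tensors with
\begin{equation}\label{stein}
\int\la\nabla V,\nabla\varphi\ra\,\vd\nu=\int\la\tau,\Hess_\varphi\ra_\HS\,\vd\nu,\qquad\varphi\in C_0^\infty(M).
\end{equation}
\end{enumerate}

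Put $L=\Delta-\nabla V$, $P_t=\e^{tL/2}$ and $\Ric_V=\Ric+\Hess_V$. The main theorem of Cheng, Thalmaier and Wang \cite{CTW} is the inequality
\begin{equation}\label{HSI}
H\le\frac12\inf_{t_0>0}\Big\{I\int_0^{t_0}\e^{-Kt}\,\vd t+S^2\int_{t_0}^\infty\Psi(t)\,\vd t\Big\}
\end{equation}
for $h\in C_b^2(M)$, with explicit functions $\Psi$. It assumes $\Ric_V\ge K>0$, a bound on the Riemann tensor, and control of a tensor $B$ involving $\nabla\Ric_V$. The passage to \eqref{HSI} from
\begin{equation}\label{hess}
|\Hess_{P_tf}|_\HS^2\le\Psi(t)\,P_t|\nabla f|^2
\end{equation}
follows \cite{LNP}, and the difficulty lies in \eqref{hess}.

In \cite{CTW}, this estimate is extracted from two probabilistic formulas for $\Hess_{P_tf}$, in the line of \cite{APT,XMLi,Thompson,Wang19}. They use damped parallel transports of first and second order. Moment bounds and local Bismut formulas are needed to show that the local martingales involved are martingales. Further arguments treat the Hilbert--Schmidt norm and the case of unbounded $B$. The extension to manifolds with boundary in \cite{CTW2} is also probabilistic.

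The purpose of this note is to replace all of this by one use of the maximum principle. By Bochner's formula, $P_s|\nabla f|^2-\e^{Ks}|\nabla P_sf|^2$ is a supersolution of the heat equation, with a gain that is \emph{quadratic} in the Hessian. The norm of the Hessian is a subsolution up to an error that is \emph{linear}. Completing a square, we combine the two into a subsolution. Its positive part lies in $L^2(\mu)$ by the integrated Bochner formula, so non-compactness of $M$ calls for no pointwise a priori bound on the Hessian.

Two improvements come with the proof. Bounded and unbounded $B$ are covered by a single hypothesis. Also, the Hilbert--Schmidt estimates without the prefactor $n$, proved in \cite{CTW} when $\Ric_V=K$, hold whenever $\Ric_V\ge K$.

Section 2 contains the Hessian estimates. In Section 3 we prove the HSI inequality (Theorem \ref{main}) and recover its explicit forms. The Wasserstein and moment bounds of \cite[Sections 4 and 5]{CTW} are applications of these estimates and are not repeated. Statement numbers in \cite{CTW} refer to the arXiv version.

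\section{Hessian estimates for $P_t$}

Since the hypotheses involve $\nabla\Hess_V$, we take $V\in C^3(M)$. We identify $2$-tensors with endomorphisms, write $|\cdot|$ for the operator norm, and let $(e_i)$ be an orthonormal basis of $T_xM$. The curvature quantities are those of \cite{CTW}.
\begin{enumerate}[1.]
\item $K_V(x)$ is the smallest eigenvalue of $\Ric_V$ at $x$.
\item With $R(v,w)=\nabla^2_{v,w}-\nabla^2_{w,v}$, the curvature acts on symmetric $2$-tensors by $(RT)(v,w)=\sum_i\la R(e_i,v)w,Te_i\ra$. Set
\[
\alpha_1=\sup_M\sup_{|T|\le1}|RT|,\qquad
\alpha_2=\sup_M\Big(\sum_{i,j,k,l}\la R(e_i,e_k)e_l,e_j\ra^2\Big)^{1/2},\qquad
\alpha_0=\min\{\alpha_1,\alpha_2\}.
\]
\item With $\vd^*R(v,w)=-\sum_i(\nabla_{e_i}R)(e_i,v)w$, set
\[
B(v,w)=(\nabla_v\Ric_V)w+\vd^*R(v,w)+R(\nabla V,v)w,\qquad
\beta(x)=\sup_{|v|,|w|\le1}|B(v,w)|.
\]
\end{enumerate}
Our hypothesis is that, for constants $K>0$ and $b\ge0$,
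\begin{equation}\label{A}
\Ric_V\ge K,\qquad\alpha_1<\infty,\qquad\beta\le bK_V.\tag{A}
\end{equation}
The last condition covers both situations considered in \cite{CTW}. If $\beta$ is bounded, it holds with $b=\|\beta\|_\infty/K$. Suppose instead that $K_V\ge K+\frac2q(\delta\beta)^q$, where $\delta>0$, $p>1$ and $q=p/(p-1)$. Young's inequality then gives $K_V\ge(pK)^{1/p}2^{1/q}\delta\beta$, so the condition holds with
\begin{equation}\label{bp}
b=\big(\delta\,2^{(p-1)/p}(pK)^{1/p}\big)^{-1}.
\end{equation}

For $\theta\in\R$ write $E_\theta=E_\theta(t)=\int_0^t\e^{\theta s}\,\vd s$. With the above values of $b$, the next theorem gives Theorems 2.1, 2.5 and 2.8 of \cite{CTW}.

\begin{theorem}[Hessian estimates of types I and II]\label{thmhess}
Assume \eqref{A}. For $f\in C_b^1(M)$ and $t>0$,
\begin{align}
\e^{Kt/2}|\Hess_{P_tf}|&\le E_{K-2\alpha_1}^{-1/2}\Big((P_t|\nabla f|^2)^{1/2}+bE_K^{1/2}P_t|\nabla f|\Big),\label{I}\\
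\e^{Kt/2}|\Hess_{P_tf}|&\le\Big(E_K^{-1/2}+\frac{\alpha_1}{\sqrt K}\Big)(P_t|\nabla f|^2)^{1/2}+bP_t|\nabla f|.\label{II}
\end{align}
Both bounds hold for $|\Hess_{P_tf}|_\HS$ with $(\alpha_0,\sqrt n\,b)$ in place of $(\alpha_1,b)$.
\end{theorem}

Adding a lower order derivative to a weighted higher order one is Bernstein's method. For heat equations on manifolds see \cite{Huang,Kotschwar}, which follow Shi and Hamilton, and see \cite{YLi} for Hessian bounds in the presence of a drift. The closest analytic result is \cite[Theorem 4.1]{LNP}, where \eqref{hess} is derived from a condition $\Gamma_3\ge\kappa\Gamma_2$ on the iterated gradients. The two lemmas below are also classical in nature. What we add is the subsolution \eqref{Phi}, which yields the constants of \cite{CTW}.

We use the following standard facts, in which curvature enters only through $\Ric_V\ge K$; see \cite[Section 3.2]{BGL} and \cite[Section 2.3]{Wbook}. The space $C_0^\infty(M)$ is dense in $W^{1,2}(\mu)$ and is a core for the self-adjoint operator $(L,\mathcal D(L))$ on $L^2(\mu)$. The semigroup is Markov, $P_tf\to\mu(f)$ in $L^2(\mu)$ as $t\to\infty$, and
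\begin{equation}\label{grad}
|\nabla P_tf|\le\e^{-Kt/2}P_t|\nabla f|,\qquad f\in C_b^1(M).
\end{equation}
If $L$ acts on tensors as $\tr\nabla^2-\nabla_{\nabla V}$, Bochner's formulas read
\begin{equation}\label{bochner}
L\nabla u=\nabla Lu+\Ric_V\nabla u,\qquad
\tfrac12L|\nabla u|^2-\la\nabla u,\nabla Lu\ra=|\Hess_u|_\HS^2+\Ric_V(\nabla u,\nabla u).
\end{equation}
Integrating the second one for $u\in C_0^\infty(M)$ and passing to the closure gives
\begin{equation}\label{L2}
\big\||\Hess_u|_\HS\big\|_2\le\|Lu\|_2,\qquad u\in\mathcal D(L),
\end{equation}
where $\|\cdot\|_2$ is the norm of $L^2(\mu)$. Finally, by the spectral theorem and local elliptic regularity, $s\mapsto P_sf$ is smooth from $(0,\infty)$ into $W^{4,r}_{\rm loc}$ for all $f\in L^2(\mu)$ and $r<\infty$. The computations below therefore hold almost everywhere, and everywhere if $V$ is smooth.

\subsection{A subsolution of the heat equation}

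Write $\Box=\partial_s-\frac12L$. To treat both norms together, we fix an even integer $m\ge2$ and use the Schatten norm $|T|_m=(\tr T^m)^{1/m}$ of a symmetric tensor. It satisfies
\[
|T|\le|T|_m\le n^{1/m}|T|,\qquad|T|_m\le|T|_2=|T|_\HS.
\]
Only $m=2$ is needed for the HSI inequality. In this subsection we assume \eqref{A}, put $b_m=n^{1/m}b$, and let $\alpha$ be a constant such that $|RT|_m\le\alpha|T|_m$ for all symmetric $T$.

\begin{lemma}[Kato inequality]\label{kato}
Let $u=P_sf$ and $T=\Hess_u$. On the set $\{T\ne0\}$,
\[
\Box|T|_m\le(\alpha-K_V)|T|_m+\tfrac12b_mK_V|\nabla u|.
\]
\end{lemma}

\begin{proof}
We first check the known commutation formula \eqref{comm}, which also underlies \cite{CTW}. For a vector field $X$, the Ricci identities give, with summation over $i$,
\begin{align*}
\nabla^3_{e_i,e_i,v}X-\nabla^3_{e_i,v,e_i}X&=R(e_i,v)\nabla_{e_i}X-\vd^*R(v,X),\\
\nabla^3_{e_i,v,e_i}X-\nabla^3_{v,e_i,e_i}X&=R(e_i,v)\nabla_{e_i}X+\nabla_{\Ric\,v}X,\\
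\nabla_v(\nabla_{\nabla V}X)-\nabla^2_{\nabla V,v}X&=\nabla_{\Hess_Vv}X-R(\nabla V,v)X.
\end{align*}
The left sides add up to $(L\nabla X)(v)-\nabla_vLX$. Take $X=\nabla u$, insert the first formula of \eqref{bochner}, and pair with a vector $w$. Since curvature endomorphisms and their covariant derivatives are skew-symmetric, we get
\begin{equation}\label{comm}
-2\Box T=LT-\Hess_{Lu}=\Ric_VT+T\,\Ric_V-2RT+\la B(\cdot,\cdot),\nabla u\ra.
\end{equation}

The norm $|\cdot|_m$ is convex, smooth away from $0$ and invariant under parallel transport. Its gradient at $T$ is $G=T^{m-1}/|T|_m^{m-1}$, and $|\la G,T'\ra_\HS|\le|T'|_m$ for every symmetric $T'$. The chain rule and convexity give $\Box|T|_m\le\la G,\Box T\ra_\HS$. Hence
\[
\Box|T|_m\le-\frac{\tr(\Ric_VT^m)}{|T|_m^{m-1}}+\alpha|T|_m+\tfrac12n^{1/m}\beta|\nabla u|.
\]
As $T^m\ge0$, we have $\tr(\Ric_VT^m)\ge K_V|T|_m^m$. The claim follows from $\beta\le bK_V$.
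\end{proof}

The second lemma is the usual cut-off argument on complete manifolds, going back to Gaffney \cite{Gaffney}.

\begin{lemma}[Maximum principle]\label{max}
Let $\Phi$ be locally Lipschitz on $(0,t]\times M$. On $\{\Phi>0\}$, suppose that $\Phi$ is $W^{2,2}_{\rm loc}$ in space and $\Box\Phi\le0$ a.e. If $\|\Phi^+(s)\|_2$ is bounded and tends to $0$ as $s\downarrow0$, then $\Phi(t)\le0$.
\end{lemma}

\begin{proof}
Let $\psi=(\Phi-\eps)^+$ with $\eps>0$, and $\chi=(1-\rho/j)^+$ with $\rho$ the distance to a fixed point. By completeness $\chi$ has compact support, so for a.e.\ $s$,
\[
\frac{\vd}{\vd s}\int\chi^2\psi^2\,\vd\mu\le\int\chi^2\psi\,L\Phi\,\vd\mu
=\int\big(\psi^2|\nabla\chi|^2-|\nabla(\chi\psi)|^2\big)\,\vd\mu\le j^{-2}\|\Phi^+(s)\|_2^2.
\]
Integrating over $(0,t]$ and letting $j\to\infty$ gives $\psi(t)=0$. Now let $\eps\downarrow0$.
\end{proof}

We come to the main step. The weight $k$ plays the part of the test function in Bismut type formulas such as \cite[Lemma 2.6]{CTW}.

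\begin{proposition}\label{key}
Let $0\le k\in C^1([0,t])$ with $k(0)=0$ and $k(t)=1$. Put
\[
\ell=k'+\big(\alpha-\tfrac K2\big)k,\qquad\sigma(s)=\int_0^s\big(\tfrac K2k-k'\big)^+\,\vd r.
\]
Then for $f\in C_b^1(M)$,
\[
\e^{Kt/2}|\Hess_{P_tf}|_m\le\|\ell\|_{L^2(0,t)}(P_t|\nabla f|^2)^{1/2}+b_m\big(1+\sigma(t)\big)P_t|\nabla f|.
\]
\end{proposition}

\begin{proof}
With $u=P_sf$, let
\[
A=\e^{Ks/2}|\Hess_u|_m,\qquad W=b_mP_s|\nabla f|,\qquad D=P_s|\nabla f|^2-\e^{Ks}|\nabla u|^2.
\]
Then $\Box W=0$. Also $D\ge0$ by \eqref{grad}, and $\Box D\ge A^2$ by \eqref{bochner}. For $\lambda>0$ define
\begin{equation}\label{Phi}
\Phi=k(A-W)-\sigma W-\lambda D-\frac1{4\lambda}\int_0^s\ell^2\,\vd r.
\end{equation}
On $\{\Phi>0\}$ we have $A>W\ge0$. There, Lemma \ref{kato}, \eqref{grad} and $K_V\ge K$ give
\[
\Box A\le\alpha A-\tfrac12(K_V-K)A-\tfrac12K_V(A-W)\le\alpha A-\tfrac K2(A-W).
\]
It follows that
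\[
\Box\big(k(A-W)\big)\le\ell A+\big(\tfrac K2k-k'\big)W\le\ell A+\Box(\sigma W),
\]
and so
\[
\Box\Phi\le\ell A-\lambda A^2-\frac{\ell^2}{4\lambda}\le0\qquad\text{on }\{\Phi>0\}.
\]
Moreover $\Phi^+\le kA\le Cs|\Hess_u|_\HS$ for a constant $C$. By \eqref{L2} and the spectral theorem,
\[
\|\Phi^+(s)\|_2\le Cs\|LP_sf\|_2\le C\sqrt s\,\|\nabla f\|_2.
\]
Lemma \ref{max} gives $\Phi(t)\le0$. Thus, at time $t$ and at every point,
\[
A\le\lambda P_t|\nabla f|^2+\frac1{4\lambda}\|\ell\|^2_{L^2(0,t)}+\big(1+\sigma(t)\big)W.
\]
It remains to minimize over $\lambda$.
\end{proof}

\subsection{Estimates of types I and II}

\begin{proof}[Proof of Theorem \ref{thmhess}]
In this proof $\|\cdot\|$ is the norm of $L^2(0,t)$. Let $k_c(s)=\sinh(cs)/\sinh(ct)$, the case $c=0$ being understood as a limit. Then
\begin{equation}\label{kc}
k_c'+ck_c=\frac{c\,\e^{cs}}{\sinh(ct)}>0,\qquad\|k_c'+ck_c\|=E_{-2c}^{-1/2}.
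\end{equation}

\emph{Type I.} Take $k=k_{\alpha-K/2}$. By \eqref{kc}, $\|\ell\|=E_{K-2\alpha}^{-1/2}$ and $\frac K2k-k'=\alpha k-\ell\le\alpha k$. Integration by parts and the Cauchy--Schwarz inequality give
\[
1+\sigma(t)\le1+\alpha\int_0^tk\,\e^{K(t-s)/2}\,\vd s=\int_0^t\ell\,\e^{K(t-s)/2}\,\vd s\le\|\ell\|\,E_K^{1/2}.
\]

\emph{Type II.} Take $k=k_{-K/2}$. By \eqref{kc}, $\sigma=0$. Since $k(s)\le\e^{-K(t-s)/2}$,
\[
\|\ell\|\le\|k'-\tfrac K2k\|+\alpha\|k\|\le E_K^{-1/2}+\alpha/\sqrt K.
\]

Proposition \ref{key} now yields \eqref{I} and \eqref{II} for the norm $|\cdot|_m$, with constants $(\alpha,b_m)$. For the operator norm, take $\alpha=n^{1/m}\alpha_1$ and let $m\to\infty$. For $m=2$ we may take $\alpha=\alpha_0$. Indeed, by the symmetries of the curvature tensor, $T\mapsto RT$ is self-adjoint for $\la\cdot,\cdot\ra_\HS$ on symmetric tensors. Its norm is therefore the modulus of an eigenvalue, which is at most $\alpha_1$. The norm is at most $\alpha_2$ by the Cauchy--Schwarz inequality.
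\end{proof}

\begin{remark}
If $\beta=0$, then \eqref{I} and its Hilbert--Schmidt version hold with $b=0$ for every $K\in\R$. The only change is an extra term $|K|^{1/2}\|\nabla u\|_2$ on the right of \eqref{L2}, which adds $O(s)$ to the bound on $\|\Phi^+(s)\|_2$.
\end{remark}

\section{The HSI inequality}

For $\alpha,b\ge0$ and $t>0$, define
\begin{equation}\label{Psi}
\Psi_{\alpha,b}(t)=\e^{-Kt}\min\bigg\{\frac{\big(1+bE_K^{1/2}\big)^2}{E_{K-2\alpha}},\ \Big(E_K^{-1/2}+\frac\alpha{\sqrt K}+b\Big)^2\bigg\}.
\end{equation}

\begin{theorem}[HSI inequality]\label{main}
Let $\Ric_V\ge K>0$, and let $\nu=h\mu$ be a probability measure with $h\in C_b^1(M)$. If \eqref{hess} holds for all $f\in C_0^\infty(M)$ with a positive continuous function $\Psi$ on $(0,\infty)$, then
\begin{equation}\label{min}
I_\mu(P_th)\le\Psi(t)S^2\quad(t>0),\qquad
H\le\frac12\int_0^\infty\min\big\{\e^{-Kt}I,\ \Psi(t)S^2\big\}\,\vd t,
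\end{equation}
and consequently \eqref{HSI} holds. Under \eqref{A}, these conclusions hold with $\Psi=\Psi_{\alpha_0,\sqrt n\,b}$.
\end{theorem}

Since \eqref{Psi} is nondecreasing in $\alpha$ and $b$, we see directly that
\begin{equation}\label{compare}
\Psi_{\alpha_0,\sqrt n\,b}\le n\Psi_{\alpha_1,b},\qquad\Psi_{\alpha_0,\sqrt n\,b}\le\Psi_{\alpha_2,nb}.
\end{equation}
For $b=\|\beta\|_\infty/K$, the right sides are the functions in parts (i) and (ii) of \cite[Theorem 3.2]{CTW}. Using also \eqref{bp}, Theorem \ref{main} thus contains Theorems 3.2, 3.5 and 3.6 of \cite{CTW}.

\begin{proof}
The last assertion follows from Theorem \ref{thmhess} and $P_t|\nabla f|\le(P_t|\nabla f|^2)^{1/2}$. For \eqref{min} we follow \cite{LNP}, including the approximation steps. Fix $\eps>0$ and put
\[
h_t=P_th+\eps,\qquad g=\log h_t\in C_b^1(M),\qquad J(t)=\int\frac{|\nabla h_t|^2}{h_t}\,\vd\mu.
\]
By \eqref{grad} and the Cauchy--Schwarz inequality, $|\nabla h_t|^2\le\e^{-Kt}h_t\,P_t(|\nabla h|^2/h_0)$. Hence $J(t)\le\e^{-Kt}I$.

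Next let $\tau$ be a Stein kernel with $\tau-\id\in L^2(\nu)$. For $\varphi,f\in C_0^\infty(M)$ and $t>0$, \eqref{stein}, \eqref{hess} and the symmetry of $P_t$ give
\[
-\int L\varphi\,\vd\nu=\int\la\tau-\id,\Hess_\varphi\ra_\HS\,\vd\nu,\qquad
\int|\Hess_{P_tf}|_\HS^2\,\vd\nu\le\Psi(t)\int|\nabla f|^2h_t\,\vd\mu.
\]
As $h$ is bounded, \eqref{L2} extends these by density to $\varphi\in\mathcal D(L)$ and $f\in W^{1,2}(\mu)$. With $\varphi=P_tg$ and $f=g$ we obtain
\[
J(t)=-\int g\,LP_th\,\vd\mu=-\int LP_tg\,\vd\nu\le\|\tau-\id\|_{L^2(\nu)}\big(\Psi(t)J(t)\big)^{1/2}.
\]
Since $J(t)<\infty$, this yields $J(t)\le\Psi(t)S^2$, which is trivial if no such $\tau$ exists.

Finally, $\frac{\vd}{\vd t}\int h_t\log h_t\,\vd\mu=-\frac12J(t)$, and $h_t\to1+\eps$ in $L^2(\mu)$ while staying bounded. Therefore
\[
\int(h+\eps)\log(h+\eps)\,\vd\mu-(1+\eps)\log(1+\eps)=\frac12\int_0^\infty J(t)\,\vd t.
\]
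Inserting the two bounds on $J$ and letting $\eps\downarrow0$ proves \eqref{min}.
\end{proof}

It remains to evaluate the integrals, which leads to the closed forms found in \cite{CTW}. From now on assume \eqref{A} and $0<I,S<\infty$. By \eqref{compare}, we may use $\Psi(t)S^2=\Sigma\,\Psi_{\alpha,\bar b}(t)$, where $(\Sigma,\alpha,\bar b)$ is any of the triples
\[
(S^2,\alpha_0,\sqrt n\,b),\qquad(nS^2,\alpha_1,b),\qquad(S^2,\alpha_2,nb).
\]
We may also enlarge $\Sigma$. The last two triples are those of \cite{CTW}. For $r\in\R$ let
\[
\Theta(r)=\int_0^1\min\{r,1/y\}\,\vd y=\begin{cases}1+\log r,&r\ge1,\\ r,&r<1.\end{cases}
\]
In the variable $y=1-\e^{-Kt}$, the entropy bound in \eqref{min} becomes
\begin{equation}\label{y}
H\le\frac1{2K}\int_0^1\min\big\{I,\ \Sigma\,\e^{Kt}\Psi_{\alpha,\bar b}(t)\big\}\,\vd y.
\end{equation}

\subsection{The case $\beta=0$}

\begin{corollary}\label{zero}
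Let $\beta=0$ and $\theta=K-2\alpha$.
\begin{enumerate}[\rm(i)]
\item If $\theta>0$, then with $x=I/(I+\theta\Sigma)$,
\[
H\le\frac I{2K}\big(1-x^{K/\theta}\big)+\frac\Sigma2\int_0^x\frac{r^{K/\theta}}{1-r}\,\vd r.
\]
For $\alpha=0$ this reads $H\le\frac\Sigma2\log\big(1+\frac I{K\Sigma}\big)$.
\item If $\theta=0$, then
\[
H\le\frac I{2K}\big(1-\e^{-K\Sigma/I}\big)+\frac\Sigma2\int_{\Sigma/I}^\infty\frac{\e^{-Kt}}t\,\vd t.
\]
\item If $\theta<0$, then with $\Lambda=\max\{-\theta,K\}$,
\[
H\le\frac{\Lambda\Sigma}{2K}\,\Theta\Big(\frac I{\Lambda\Sigma}\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\Psi_{\alpha,0}\le\e^{-Kt}/E_\theta$. For (i), choose $\e^{-\theta t_0}=x$ in \eqref{HSI} and substitute $r=\e^{-\theta t}$. For (ii), choose $t_0=\Sigma/I$. For (iii), insert $1/E_\theta\le1/E_{-\Lambda}\le\Lambda/y$ into \eqref{y}.
\end{proof}

This recovers \cite[Theorems 3.8 and 3.10]{CTW}. The integral in (ii) equals $-\mathrm{li}(\e^{-K\Sigma/I})$; the minus sign is missing there. If $\Hess_V=K$, then either $n=1$, or $M$ is isometric to $\R^n$ by Tashiro's theorem \cite[Theorem 2]{Tashiro}. In both cases $R=0$ and $B=0$, so (i) gives
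\[
H\le\frac12S^2\log\Big(1+\frac I{KS^2}\Big).
\]

\subsection{The case of general $\beta$, bounded or not}

\begin{corollary}\label{general}
For $\eps>0$ and $c_0=\frac\eps K\big(\frac\alpha{\sqrt K}+\bar b\big)^2-1$,
\[
H\le\frac{(1+\eps)\Sigma}{2\eps}\bigg[c_0+\Theta\Big(\frac{\eps I}{(1+\eps)K\Sigma}-c_0\Big)\bigg].
\]
\end{corollary}

\begin{proof}
Since $1/E_K=K(1/y-1)$, we have
\[
\e^{Kt}\Psi_{\alpha,\bar b}(t)\le\frac{1+\eps}{\eps E_K}+(1+\eps)\Big(\frac\alpha{\sqrt K}+\bar b\Big)^2=\frac{(1+\eps)K}\eps\Big(\frac1y+c_0\Big).
\]
Insert this into \eqref{y}.
\end{proof}

The choice $b=\|\beta\|_\infty/K$ gives \cite[Theorem 3.11]{CTW}. The choice \eqref{bp}, with $(\Sigma,\alpha,\bar b)=(n^2S^2,\alpha_1,b)$, gives \cite[Theorem 3.12]{CTW}.

\subsection{An example}

\begin{example}
Let $\mu$ be the uniform measure on the unit sphere $\mathbb S^n$, $n\ge2$. Then $K=n-1$, $\beta=0$ and $RT=(\tr T)\,\id-T$, so that $\alpha_0=\alpha_1=n-1$. Corollary \ref{zero}(iii) with the first triple gives
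\[
H\le\frac12S^2\,\Theta\Big(\frac I{(n-1)S^2}\Big).
\]
Here $\Lambda=n-1$, while \cite[Section 3.4]{CTW} has the larger value $\Lambda=2\sqrt{2n(n-1)}-(n-1)$.
\end{example}

\end{document}
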